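# Sharp Poincaré interpolation along Wasserstein geodesics, by sorting a sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhu proved a sharp Poincaré inequality along the Wasserstein geodesic between two strongly log-concave measures. We deduce it from the classical concentration inequality for Lipschitz functions and the law of large numbers. The key observation is that a strongly log-concave sample stays strongly log-concave when it is sorted by optimal matching against fixed points. The proof uses no transport maps, Jacobians, displacement convexity or partial differential equations.

## 1. Introduction

Let $\kappa>0$. A probability measure on a Euclidean space is *$\kappa$-strongly log-concave* if it has a density $e^{-V}$, where $V$ takes values in $(-\infty,+\infty]$ and $V-\kappa|\cdot|^2/2$ is convex. Such measures have finite second moments. It is immediate from the definition that the class is closed under products and under conditioning on convex sets.

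Let $\mu_0,\mu_1$ be strongly log-concave on $\mathbb R^n$. By Brenier's theorem [4], exactly one coupling $\pi$ of $\mu_0$ and $\mu_1$ is *optimal*, meaning that it minimizes the cost $\int|a-b|^2\,d\pi(a,b)$. The minimum is $W_2^2(\mu_0,\mu_1)$. The Wasserstein geodesic is
$$
\mu_t=(z_t)_\#\pi,\qquad z_t(a,b)=(1-t)a+tb,\qquad 0\le t\le 1 .
$$

**Theorem** (Han–Zhu [8, Theorem 1.1]). *Let $\mu_i$ be $\kappa_i$-strongly log-concave on $\mathbb R^n$, $i=0,1$. For every $t\in[0,1]$ and every $f\in C_c^\infty(\mathbb R^n)$,*
$$
\operatorname{Var}_{\mu_t}(f)\le c_t^2\int|\nabla f|^2\,d\mu_t,
\qquad c_t=\frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}} .
$$

The constant is optimal, since $\mu_i=N(0,\kappa_i^{-1}I)$ gives $\mu_t=N(0,c_t^2I)$. The theorem answers a question of Aishwarya and Rotem [1]. The difficulty is that $\mu_t$ need not be log-concave.

### Previous proofs

Han and Zhu [8] solve a Poisson equation weighted by the inverse Hessian of the Brenier potential, and apply a Bochner identity at each endpoint. They need smoothing of the potentials, Caffarelli's contraction theorem and regularity theory for optimal maps. They also characterize equality in a separate theorem, which we do not treat.

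The simplest previous proof we know is due to Gozlan, Malamut and Waldspurger [6]. They prove the stronger inequality
$$
W_2(\nu,\mu_t)\le c_t\sqrt{2H(\nu|\mu_t)},\tag{1}
$$
where $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$, and then linearize it. They build a coupling from two Brenier maps and their inverses, and estimate it by Kolesnikov's two-map Talagrand inequality [9]. They obtain that inequality from the convexity of entropy along generalized geodesics [2, Proposition 9.3.9]. This last result carries the analytic weight. It rests on the almost everywhere differentiability of optimal maps, the change-of-variables formula for these nonsmooth maps, and the concavity of $\det^{1/n}$.

### What is new

The Theorem and (1) are known. Our contribution is a proof of the Theorem, in full generality, in which a symmetry argument replaces all of this analysis of optimal maps.

Sort an i.i.d. sample $X_1,\dots,X_N$ by matching it optimally to fixed distinct points $y_1,\dots,y_N$. All $N!$ orders are equally likely. So the sorted sample has the law of the original sample conditioned on being already sorted. Being sorted is a system of *linear* inequalities. Hence sorting preserves strong log-concavity, and ordinary concentration of measure applies.

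The argument needs neither the two-map inequality nor an auxiliary Brenier map. It uses Brenier's theorem only for the uniqueness of $\pi$, which is already part of the definition of $\mu_t$. Nonsmooth and extended-valued potentials need no separate treatment.

We borrow three ideas. Proving (1) by reweighting $\pi$ and passing through a mixed pair of marginals comes from [6]. Deriving a transport inequality from the concentration of an empirical Wasserstein distance is due to Gozlan [5]. That all $N!$ orders are equally likely is familiar from the theory of multivariate ranks [7]. We have not seen this symmetry combined with the convexity of the set of sorted samples.

## 2. Two classical facts

We use two textbook facts. To show that they hide no difficulty, we prove both in the Appendix.

**Fact A (concentration [3, 10]).** *Let $m$ be $\kappa$-strongly log-concave and concentrated on a convex set $K\subset\mathbb R^d$. Let $F$ be bounded and $L$-Lipschitz on $K$. Then every probability measure $p\ll m$ satisfies*
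$$
\int F\,dp-\int F\,dm\le L\sqrt{2H(p|m)/\kappa}.
$$

An *optimal matching* of $x,y\in(\mathbb R^n)^N$ is a permutation $\sigma$ that minimizes $\sum_i|x_{\sigma(i)}-y_i|^2$. Equivalently, it maximizes $\sum_i x_{\sigma(i)}\cdot y_i$.

**Fact B (law of large numbers).** *Let $\alpha,\beta$ be probability measures on $\mathbb R^n$ with finite second moments and a unique optimal coupling $\gamma$. Let $(X_i)$ and $(Y_i)$ be i.i.d. sequences with laws $\alpha$ and $\beta$, and let $\sigma_N$ be an optimal matching of their first $N$ terms. Then, almost surely,*
$$
\frac1N\sum_{i=1}^N\delta_{(X_{\sigma_N(i)},\,Y_i)}\longrightarrow\gamma\quad\text{in }W_2 .
$$

## 3. The proof

Write $\mu^N$ for the $N$-fold product of $\mu$. Call a function on $(\mathbb R^n)^N$ *symmetric* if it is invariant under permutations of the $N$ points. For $y\in(\mathbb R^n)^N$, let
$$
C_y=\Big\{x\in(\mathbb R^n)^N:\ \sum_i x_i\cdot y_i>\sum_i x_{\sigma(i)}\cdot y_i\ \text{ for all }\sigma\ne\mathrm{id}\Big\}.
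$$
This set is convex, being an intersection of half-spaces. Also, $x\in C_y$ if and only if $y\in C_x$.

**Sorting Lemma.** *Let $y_1,\dots,y_N$ be distinct. Let $F$ be a bounded symmetric Borel function on $(\mathbb R^n)^N$ whose restriction to $C_y$ is $L$-Lipschitz. If $\mu$ is $\kappa$-strongly log-concave on $\mathbb R^n$ and $\nu\ll\mu$ is a probability measure, then*
$$
\int F\,d\nu^N-\int F\,d\mu^N\le L\sqrt{2NH(\nu|\mu)/\kappa}.
$$

*Proof.* The $N!$ linear forms $x\mapsto\sum_i x_{\sigma(i)}\cdot y_i$ are distinct. So for $x$ outside finitely many hyperplanes, exactly one of them is largest. Thus the $N!$ permuted copies of $C_y$ partition $(\mathbb R^n)^N$ up to a Lebesgue null set. It follows that
$$
m=N!\,\mathbf 1_{C_y}\,\mu^N\qquad\text{and}\qquad p=N!\,\mathbf 1_{C_y}\,\nu^N
$$
are probability measures that give symmetric functions the same integrals as $\mu^N$ and $\nu^N$, respectively. This applies to $F$. It also applies to $\log(d\nu^N/d\mu^N)$, so $H(p|m)=NH(\nu|\mu)$. Since $C_y$ is convex, $m$ is $\kappa$-strongly log-concave. Now apply Fact A. $\square$

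**Proof of the Theorem.** Let $\nu=\rho\,\mu_t$ be a probability measure with $\rho$ bounded, say $\rho\le M$. Put $h=H(\nu|\mu_t)$ and $w=W_2(\nu,\mu_t)$. Steps 1 and 2 show that $w\le c_t\sqrt{2h}$, and Step 3 is the standard linearization [11].

*Step 1: reweight the coupling.* Let $\tilde\pi=(\rho\circ z_t)\,\pi$, and call its marginals $\nu_0,\nu_1$. Then $(z_t)_\#\tilde\pi=\nu$ and $\nu_i\le M\mu_i$. By Jensen's inequality,
$$
H(\nu_i|\mu_i)\le H(\tilde\pi|\pi)=h .
$$
Moreover, $\tilde\pi$ is the unique optimal coupling of $\nu_0,\nu_1$. Indeed, suppose a coupling $\gamma$ of $\nu_0,\nu_1$ costs no more than $\tilde\pi$. Then $\pi+(\gamma-\tilde\pi)/M$ is a coupling of $\mu_0,\mu_1$ that costs no more than $\pi$. It must equal $\pi$, so $\gamma=\tilde\pi$.

*Step 2: change one sample at a time.* If $x,y\in(\mathbb R^n)^N$ have a unique optimal matching $\sigma$, which is the case for almost every $(x,y)$, put
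$$
D(x,y)=\min\Big\{w,\ W_2\Big(\frac1N\sum_{i=1}^N\delta_{(1-t)x_{\sigma(i)}+ty_i},\ \mu_t\Big)\Big\}.
$$
Otherwise put $D(x,y)=0$. This bounded Borel function is symmetric in $x$ and, separately, in $y$.

If $x\in C_y$, then $\sigma=\mathrm{id}$. Also, the empirical measures of any $u,u'\in(\mathbb R^n)^N$ are at $W_2$-distance at most $|u-u'|/\sqrt N$. Hence $D(\cdot,y)$ is $\frac{1-t}{\sqrt N}$-Lipschitz on $C_y$. Likewise, $D(x,\cdot)$ is $\frac t{\sqrt N}$-Lipschitz on $C_x$.

Write $E_N(\alpha,\beta)=\iint D(x,y)\,d\alpha^N(x)\,d\beta^N(y)$. Apply the Sorting Lemma in one variable and integrate over the other, whose $N$ points are almost surely distinct. This gives
$$
\begin{aligned}
E_N(\nu_0,\nu_1)-E_N(\mu_0,\nu_1)&\le(1-t)\sqrt{2h/\kappa_0},\\
E_N(\mu_0,\nu_1)-E_N(\mu_0,\mu_1)&\le t\sqrt{2h/\kappa_1}.
\end{aligned}
$$
Now let $N\to\infty$. By Fact B, and because $z_t$ is Lipschitz, the empirical measure in the definition of $D$ converges almost surely in $W_2$. Its limit is $(z_t)_\#\tilde\pi=\nu$ for samples from $\nu_0,\nu_1$, and $(z_t)_\#\pi=\mu_t$ for samples from $\mu_0,\mu_1$. By bounded convergence, $E_N(\nu_0,\nu_1)\to w$ and $E_N(\mu_0,\mu_1)\to0$. Adding the two inequalities therefore gives
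$$
w\le c_t\sqrt{2h}.
$$

*Step 3: linearize.* Let $f\in C_c^\infty(\mathbb R^n)$. We may assume that $v=\operatorname{Var}_{\mu_t}(f)>0$. Take $\rho=1+\varepsilon\big(f-\int f\,d\mu_t\big)$ with $\varepsilon>0$ small. Then $2h=\varepsilon^2v+O(\varepsilon^3)$, so $w\le\varepsilon c_t\sqrt v+O(\varepsilon^2)$.

Integrate Taylor's bound $f(b)-f(a)\le\nabla f(a)\cdot(b-a)+C_f|b-a|^2$ against an optimal coupling of $\mu_t$ and $\nu$. By Cauchy–Schwarz,
$$
\varepsilon v=\int f\,d\nu-\int f\,d\mu_t\le\|\nabla f\|_{L^2(\mu_t)}\,w+C_f\,w^2 .
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\sqrt v\le c_t\|\nabla f\|_{L^2(\mu_t)}$. $\blacksquare$

## Appendix: proofs of the two classical facts

**Proof of Fact A** (following [3, 10]). We use the Prékopa–Leindler inequality. It states that if $0<\theta<1$ and measurable functions $U,U_0,U_1:\mathbb R^d\to(-\infty,+\infty]$ satisfy $U((1-\theta)a+\theta b)\le(1-\theta)U_0(a)+\theta U_1(b)$ for all $a,b$, then
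$$
\int e^{-U}\ge\Big(\int e^{-U_0}\Big)^{1-\theta}\Big(\int e^{-U_1}\Big)^{\theta}.
$$

Write $dm=e^{-V}dx$, with $V=+\infty$ and $F=0$ outside $K$. We may assume that $\int F\,dm=0$. Fix $s>0$ and put $c=s^2L^2/(2\kappa)$. For $a,b\in K$,
$$
sF(b)-sF(a)-c\le sL|a-b|-c\le\tfrac\kappa2|a-b|^2 .
$$
The strong convexity of $V$ therefore gives
$$
V((1-\theta)a+\theta b)\le(1-\theta)\big[V+\theta sF\big](a)+\theta\big[V-(1-\theta)(sF-c)\big](b).
$$
This also holds trivially if $a$ or $b$ lies outside $K$. By Prékopa–Leindler,
$$
1\ge\Big(\int e^{-\theta sF}\,dm\Big)^{1-\theta}\Big(\int e^{(1-\theta)(sF-c)}\,dm\Big)^{\theta}.
$$
The first integral is at least $1$ by Jensen's inequality, so the second is at most $1$. Letting $\theta\to0$ gives $\int e^{sF}dm\le e^c$. By Jensen's inequality again,
$$
s\int F\,dp-H(p|m)=\int\log\frac{e^{sF}}{dp/dm}\,dp\le\log\int e^{sF}\,dm\le\frac{s^2L^2}{2\kappa}.
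$$
Divide by $s$ and optimize over $s>0$. $\square$

**Proof of Fact B.** Convergence in $W_2$ is equivalent to weak convergence together with convergence of second moments [12, Theorem 6.9]. So, by the strong law of large numbers, the empirical measures $\alpha_N,\beta_N$ of the two samples converge almost surely in $W_2$ to $\alpha,\beta$. Fix an outcome for which they do.

Let $\gamma_N$ be the empirical measure of the matched pairs. Every doubly stochastic matrix is an average of permutation matrices, so the cost of $\gamma_N$ equals $W_2^2(\alpha_N,\beta_N)$. This tends to $W_2^2(\alpha,\beta)$.

The sequence $(\gamma_N)$ is tight because its marginals converge. Any weak limit point is a coupling of $\alpha,\beta$. By lower semicontinuity its cost is at most $W_2^2(\alpha,\beta)$, so it equals $\gamma$. Thus $\gamma_N\to\gamma$ weakly. The second moment of $\gamma_N$ is the sum of those of $\alpha_N$ and $\beta_N$, so it converges to that of $\gamma$. $\square$

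## References

1. G. Aishwarya and L. Rotem, *New Brunn–Minkowski and functional inequalities via convexity of entropy*, arXiv:2311.05446.
2. L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
3. S. G. Bobkov and M. Ledoux, *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities*, Geom. Funct. Anal. 10 (2000), 1028–1052.
4. Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991), 375–417.
5. N. Gozlan, *A characterization of dimension free concentration in terms of transportation inequalities*, Ann. Probab. 37 (2009), 2480–2498.
6. N. Gozlan, H. Malamut and I. Waldspurger, *Functional inequalities along Wasserstein geodesics*, arXiv:2609.39252 (2026).
7. M. Hallin, E. del Barrio, J. Cuesta-Albertos and C. Matrán, *Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach*, Ann. Statist. 49 (2021), 1139–1165.
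8. B.-X. Han and Z.-N. Zhu, *Sharp Poincaré interpolation along Wasserstein geodesics*, arXiv preprint, July 2026.
9. A. V. Kolesnikov, *Convexity inequalities and optimal transport of infinite-dimensional measures*, J. Math. Pures Appl. 83 (2004), 1373–1404.
10. B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991), 188–197.
11. F. Otto and C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000), 361–400.
12. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
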